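# Global projection onto the nonconvex ℓp ball in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For 0<p<1, existing algorithms for Euclidean projection onto the ℓp ball guarantee an ε-stationary point after O(ε⁻²) iterations. We compute a feasible point that is *globally* ε-optimal and ε-stationary, using O(log(n/ε)) passes over the data. The algorithm is deterministic, works in finite precision, and needs no nondegeneracy assumption. It rests on two facts: every projection lies on one of three explicit curves, and each curve meets the boundary of the ball at most four times. For weighted ℓp balls the same task is NP-hard.

## 1. Introduction

Fix $p\in(0,1)$. Given $y\in\mathbb R^n$ and $0<\gamma<\|y\|_p^p$, consider

$$f^*=\min\Big\{f(x)=\tfrac12\|x-y\|_2^2:\ \|x\|_p^p\le\gamma\Big\}.\tag{P}$$

After changing signs, deleting zero coordinates and sorting, we assume $y_1\ge\dots\ge y_n>0$. A global minimizer is *ordered* if $x_1\ge\dots\ge x_n\ge0$. Every global minimizer becomes ordered after permuting coordinates with equal $y_i$ (Lemma 4). Following [1], the stationarity residuals of $x\ge0$, $\lambda\ge0$ are

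$$\alpha(x,\lambda)=\sum_i|(y_i-x_i)x_i-\lambda p x_i^p|,\qquad \beta(x)=\big|\|x\|_p^p-\gamma\big|.$$

### Previous results

- Bahmani and Raj [2] described basic properties of the projection. They analysed projected gradient descent assuming that global projections are available, and posed the problem of computing them efficiently.
- Das Gupta and Kumar [3] proposed an exhaustive search combining branching and root finding.
- Yang, Wang and Wang [1] proved that an iteratively reweighted method has stationary cluster points and reaches $\alpha,\beta\le\varepsilon$ in $O(\varepsilon^{-2})$ iterations. The constant depends on a smoothing vector that must shrink with $\varepsilon$. Yang, Wang, Zhu and Wang [4] obtained an $O(\varepsilon^{-2})$ stationarity bound without smoothing.
- Won, Lange and Xu [5] maximize the Lagrangian dual by bisection. This solves (P) when the duality gap is zero, which need not be the case.

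Discretizing the budget $\gamma$ and using standard dynamic programming approximates (P) in time polynomial in $n$ and $1/\varepsilon$. To my knowledge, no global algorithm polynomial in $n$ and $\log(1/\varepsilon)$ was known.

Stationarity alone gives no approximation guarantee. Take $y=(1,\delta,\dots,\delta)$ with $(n-1)\delta^p=\gamma=1$. Then $(0,\delta,\dots,\delta)$ is stationary with value $1/2$, whereas $f^*\le\delta^{2-p}/2\to0$ as $n\to\infty$.

### New results

Implied constants depend only on $p$.

**Theorem 1 (algorithm).** Fix a rational $p\in(0,1)$. Let $y,\gamma$ be rational with $\|y\|_\infty\le1$, let $0<\varepsilon<1/4$, and put $L=\log_2(n/\varepsilon)$. A deterministic algorithm computes rational $\hat x\ge0$ and $\hat\lambda\ge0$ with

$$\|\hat x\|_p^p\le\gamma,\qquad f(\hat x)\le f^*+\varepsilon,\qquad \alpha(\hat x,\hat\lambda)\le\varepsilon,\qquad\beta(\hat x)\le\varepsilon .$$

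It also lists $O(1)$ feasible points such that every ordered minimizer is within Euclidean distance $\varepsilon$ of one of them.

Apart from sorting and rounding the input, it uses $O(nL\log L)$ arithmetic operations and elementary function evaluations on $O(L)$-bit numbers. This is $nL^2(\log L)^{O(1)}$ bit operations.

Larger $y$ are handled by scaling, which adds $O(\log\|y\|_\infty)$ to $L$.

To state the structural result, put

$$q=1-p,\qquad c=2-p,\qquad M_i(x)=x^q(y_i-x)\quad(0\le x\le y_i).$$

Since $M_i'(x)=x^{-p}(qy_i-cx)$, the function $M_i$ has its maximum $\bar\mu_i=q^q(y_i/c)^c$ at $qy_i/c$. For $0\le\mu\le\bar\mu_i$, let $x_i^-(\mu)\le qy_i/c\le x_i^+(\mu)$ be the solutions of $M_i(x)=\mu$. For $0\le\mu\le\bar\mu_k$ define

$$z_k^\pm(\mu)=\big(x_1^+(\mu),\dots,x_{k-1}^+(\mu),x_k^\pm(\mu),0,\dots,0\big),\qquad G_k^\pm(\mu)=\|z_k^\pm(\mu)\|_p^p .$$

Finally, set

$$\tau_k=M_k(2qy_k/c)=p(2q)^q(y_k/c)^c,\qquad S_k=G_k^+(\tau_k),\qquad S_0=0.$$

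The $\tau_k$ are nonincreasing and each $x_i^+$ is decreasing, so

$$S_k-S_{k-1}\ge(2qy_k/c)^p.\tag{1}$$

Let $j^*$ be the largest $k\ge0$ with $S_k<\gamma$, and let $m=\min(j^*+1,n)$.

**Theorem 2 (structure).** Let $p\in(0,1)$.

(a) Every ordered minimizer has $m-1$ or $m$ nonzero coordinates and lies on one of the curves $z_{m-1}^+$, $z_m^-$, $z_m^+$. The first curve is absent if $m=1$.

(b) Each $G_k^+$ is strictly decreasing. On $(0,\bar\mu_k)$, the derivative of $G_k^-$ has at most one zero if $p\ge3/5$, at most two if $p\le1/2$, and at most three if $1/2<p<3/5$.

(c) There are at most three ordered minimizers, and at most two if $p\notin(1/2,3/5)$.

**Theorem 3 (weighted balls).** Fix a rational $p\in(0,1)$. Given rational $y$, $w>0$, $\gamma$ and $\varepsilon$ in binary, it is NP-hard to find an $\varepsilon$-optimal feasible point for minimizing $f(x)$ subject to $\sum_i w_i|x_i|^p\le\gamma$.

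The NP-hardness statement in [1] concerns the existence of a stationary point with multiplier zero, so it does not conflict with Theorem 1.

## 2. Reduction to three curves

Use the variables $u_i=x_i^p$, in which the constraint is linear, and put $\phi_i(u)=\frac12(u^{1/p}-y_i)^2$. Then

$$\phi_i'(u)=-M_i(u^{1/p})/p.\tag{2}$$

Thus $\phi_i$ is strictly concave on $[0,(qy_i/c)^p]$ and strictly convex on $[(qy_i/c)^p,y_i^p]$.

The next lemma is essentially known. See [2], and see [6] for this type of argument in resource allocation with S-shaped returns.

**Lemma 4.** Every global minimizer satisfies $0\le x\le y$, $\|x\|_p^p=\gamma$, and $x_i\ge x_j$ whenever $y_i>y_j$. An ordered minimizer with $k$ nonzero coordinates lies on $z_k^+$ or $z_k^-$.

*Proof.* If one of the first three properties failed, we could improve $x$ by, respectively, clipping to $[0,y]$, moving towards $y$, or swapping two coordinates.

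By (2) and the multiplier rule, $M_i(x_i)$ has a common value $\mu\ge0$ for $i\le k$. For these $i$, the inequality $x_i<qy_i/c$ is equivalent to $x_i^c<q\mu$. If it holds for some $i<k$, it also holds for $k$, because $x_k\le x_i$. Then $t\mapsto\phi_i(u_i+t)+\phi_k(u_k-t)$ is strictly concave near $0$, contradicting minimality. ∎

For $\tau>0$, put $\ell_i(u)=\phi_i(u)+\tau u/p$ on $[0,y_i^p]$. We have

$$\ell_i(x^p)-\ell_i(0)=\frac{x^p}{p}\big(\tau-px^q(y_i-x/2)\big).\tag{3}$$

The function $px^q(y_i-x/2)$ has maximum $\tau_i$, attained at $x=2qy_i/c$. Together with (2), this gives the known thresholding rule [7]:

- If $\tau\ge\tau_i$, then $0$ minimizes $\ell_i$.
- If $\tau\le\tau_i$, then $v_i=x_i^+(\tau)^p$ minimizes $\ell_i$, and $\ell_i$ is strictly increasing to the right of $v_i$.

**Proof of Theorem 2(a).** Let $x$ be an ordered minimizer with $k$ nonzero coordinates. For any $\tau$, a change of $u$ that preserves $\sum u_i=\gamma$ cannot decrease $\sum\ell_i(u_i)$.

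Suppose $k>m$. Then $m<n$, so $S_m\ge\gamma$. Taking $\tau=\tau_m$, we have

$$\sum_{i\le m}u_i<\gamma\le\sum_{i\le m}v_i.$$

Set $u_i$ to zero for $i>m$. For $i\le m$, replace $u_i$ by $(1-t)u_i+tv_i$, with $t\in(0,1]$ chosen to restore the sum $\gamma$. No $\ell_i$ with $i>m$ increases. For $i\le m$, Lemma 4 puts $u_i$ in the interval of strict convexity of $\ell_i$, which also contains the minimizer $v_i$. Hence $\ell_i$ strictly decreases whenever $u_i\ne v_i$. Such an $i$ exists, a contradiction.

Suppose $k\le m-1$. Taking $\tau=\tau_{m-1}$, we have

$$\sum_{i<m}(u_i-v_i)=\gamma-S_{m-1}>0.$$

If $u_l<v_l$ for some $l<m$, then $\sum_{i<m}(u_i-v_i)_+>v_l-u_l$. We can therefore raise $u_l$ to $v_l$ by lowering coordinates with $u_i>v_i$, none of them below $v_i$. This strictly decreases $\sum\ell_i$, again a contradiction. So $u_l\ge v_l$ for all $l<m$. Thus $k=m-1$ and $x$ lies on $z_{m-1}^+$.

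The remaining case $k=m$ is covered by Lemma 4. ∎

## 3. Counting roots on a curve

Clearly $G_k^+$ is strictly decreasing and $G_1^-$ has positive derivative. For $k\ge2$, the function $G_k^-$ is a sum of one increasing and $k-1$ decreasing terms. We must bound its oscillation independently of $k$ and $y$.

### 3.1 A common differential equation

Fix $k\ge2$ and $0<\mu<\bar\mu_k$. Write $x_i=x_i^+(\mu)$ for $i<k$ and $x_k=x_k^-(\mu)$. Define

$$a_i=\frac{x_i^{2p-1}}{|cx_i-qy_i|},\qquad W_i=\frac{qy_i}{cx_i-qy_i}.$$

Then $W_i>q$ for $i<k$, and $W_k<-1$. Since $x_i'=x_i^p/(qy_i-cx_i)$,

$$(G_k^-)'=p\,g,\qquad\text{where}\quad g=a_k-\sum_{i<k}a_i .$$

A dot denotes differentiation with respect to $\sigma=(\log\mu)/(qc)$, that is, the operator $qc\,\mu\,d/d\mu$. We have

$$W_i+1=\frac{cx_i}{cx_i-qy_i},\qquad W_i-q=\frac{qc(y_i-x_i)}{cx_i-qy_i}=-\frac{\dot x_i}{x_i}.\tag{4}$$

Logarithmic differentiation of $x_i=(qy_i/c)(W_i+1)/W_i$ and of $a_i=x_i^{2p-1}|W_i|/(qy_i)$ gives

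$$\dot W_i=W_i(W_i+1)(W_i-q),\qquad \dot a_i=a_i(W_i-q)(W_i+2q).\tag{5}$$

These equations hold on both branches and do not involve $y_i$.

Introduce the constants

$$e=p/3,\quad A=1-3e+3e^2,\quad B=e(1-e)(1-2e),\quad h=2-7e,\quad K=6q^2(1-2q).$$

With $\omega=W+e$, the first equation of (5) becomes

$$\dot\omega=P(\omega):=\omega^3-A\omega+B.$$

Also $W+2q=\omega+h$ and $P(-h)=K$, so

$$\frac{P(\omega)}{\omega+h}=\omega^2-h\omega+h^2-A+\frac K{\omega+h}.\tag{6}$$

For $i<k$, put

$$\xi_i=\omega_i>1-2e,\qquad \eta=-\omega_k>1-e,\qquad d_i=\eta-\xi_i .$$

Then $\dot\eta=Q(\eta)$, where $Q(t)=-P(-t)=P(t)-2B$ is positive for $t>1-e$. In particular, $\eta$ increases with $\mu$.

**Lemma 5.** For every $i<k$ we have $d_i>0$. If $p\le3/5$, then

$$d_i>\frac{2B}{5\xi_i^2-21/25}>0.\tag{7}$$

*Proof.* Write $\xi=\xi_i$. Let $\sigma_i\ge\sigma_k$ be the times corresponding to $\bar\mu_i\ge\bar\mu_k$. The function $\xi$ is defined for $\sigma<\sigma_i$ and tends to $\infty$ at $\sigma_i$. Likewise $\eta$ tends to $\infty$ at $\sigma_k$.

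We use a comparison principle. Let $\zeta$ be $C^1$ for $\sigma<\sigma_i$, tend to $\infty$ at $\sigma_i$, and satisfy $\dot\zeta>Q(\zeta)$. Then $\zeta<\eta$ for all $\sigma<\sigma_k$. Indeed, if $\zeta(\sigma)\ge\eta(\sigma)$, then $\zeta$ increases from time $\sigma$ onwards, and

$$\sigma_i-\sigma<\int_{\zeta(\sigma)}^\infty\frac{dt}{Q(t)}\le\int_{\eta(\sigma)}^\infty\frac{dt}{Q(t)}=\sigma_k-\sigma ,$$

a contradiction. Since $B>0$, we may take $\zeta=\xi$. This gives $d_i>0$.

Now let $p\le3/5$. Put $r=21/25$, $D=5\xi^2-r$, $\delta=2B/D$ and $\zeta=\xi+\delta$. On $0<e\le1/5$, the constant $A$ decreases with $e$ and $B$ increases. Therefore

$$\xi>\tfrac35,\qquad A\ge\tfrac{13}{25},\qquad B\le\tfrac{12}{125},\qquad 0<\delta<\tfrac15 .$$

Using $2B=\delta D$ and $d\delta/d\xi=-10\xi\delta/D$, we find $\dot\zeta-Q(\zeta)=-\delta N/D$, where

$$\begin{aligned}N&=10\xi P(\xi)+D(3\xi^2+3\xi\delta+\delta^2-A-D)\\&=(7r-15A)\xi^2+16B\xi+r(A-r)+2B\delta .\end{aligned}$$

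The coefficient of $A$ in the last line is $r-15\xi^2<0$. The bounds above thus give

$$N\le-\tfrac{48}{25}\xi^2+\tfrac{192}{125}\xi-\tfrac{144}{625}=-\tfrac{48}{25}\big(\xi-\tfrac35\big)\big(\xi-\tfrac15\big)<0 .$$

The comparison principle yields $\zeta<\eta$, which is (7). ∎

### 3.2 Proof of Theorem 2(b)

All sums run over $i<k$.

**Case 1: $p\ge3/5$.** Put $F_1=g/a_k=1-\sum a_i/a_k$. By (5) and Lemma 5,

$$\dot F_1=\sum\frac{a_i}{a_k}(\xi_i+\eta)(d_i+5e-1)>0.\tag{8}$$

So $g$ has at most one zero, and $\{g<0\}$ is an interval, possibly empty.

**Preparation for $p<3/5$.** Put $F_1=g$. By (5), $\dot a_i>0$ for $i<k$, and $\dot a_k$ has the sign of $\eta-h$. Hence

$$\dot g=\dot a_k-\sum\dot a_i<0\qquad\text{where }\eta\le h.\tag{9}$$

This region is an initial interval. It is empty if $p\ge1/2$, since then $h\le1-e$.

Where $\eta>h$, put

$$\rho_i=\dot a_i/\dot a_k>0,\qquad F_2=\dot g/\dot a_k=1-\sum\rho_i .$$

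On either branch, (5) and (6) give

$$\frac{\ddot a}{\dot a}=(W-q)(W+2q)+W(W+1)+\frac{P(\omega)}{\omega+h}=T(\omega)+\text{const},$$

where the constant depends only on $p$ and

$$T(\omega)=3\omega^2+\frac K{\omega+h}.$$

Here we used that the first two summands add up to $2\omega^2+h\omega+\text{const}$. Consequently $\dot\rho_i=-\rho_i\Delta_i$ and

$$\dot F_2=\sum\rho_i\Delta_i,\qquad \Delta_i=T(-\eta)-T(\xi_i)=(\xi_i+\eta)\Big(3d_i-\frac K{\Pi_i}\Big),\tag{10}$$

where $\Pi_i=(\eta-h)(\xi_i+h)>0$.

**Case 2: $p\le1/2$.** Here $K\le0$, so $\dot F_2>0$. Together with (9), this shows that $g$ strictly decreases and then strictly increases. Either phase may be absent. So $g$ has at most two zeros, and $\{g<0\}$ is an interval, possibly empty.

**Case 3: $1/2<p<3/5$.** Now $K>0$, and we differentiate once more. By (6), the function $J=T^2+T'P$ equals

$$J(\omega)=15\omega^4-6A\omega^2+(6B+5K)\omega-4Kh+\frac{K(3h^2+A)}{\omega+h}.$$

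Therefore

$$\frac{J(-\eta)-J(\xi_i)}{\xi_i+\eta}=15d_i(\xi_i^2+\eta^2)-6Ad_i-6B-5K-\frac{K(3h^2+A)}{\Pi_i}.\tag{11}$$

Moreover,

$$\frac{d}{d\sigma}(\rho_i\Delta_i)=\rho_i(\dot\Delta_i-\Delta_i^2)=\rho_i\big(J(-\eta)-J(\xi_i)-2T(-\eta)\Delta_i\big).\tag{12}$$

Let $\kappa=5\eta^2+A-2h^2$, and choose an integrating factor $\Omega>0$ with $\dot\Omega/\Omega=2T(-\eta)-\kappa$. This factor is explicit. Indeed, $(2T(-\eta)-\kappa)/\dot W_k$ is a cubic in $W_k$ divided by $W_k(W_k+1)(W_k-q)(W_k+2q)$, whose roots are distinct. By partial fractions we may take

$$\Omega=|W_k|^{c_1}|W_k+1|^{c_2}|W_k-q|^{c_3}|W_k+2q|^{c_4},\tag{13}$$

with exponents that are rational functions of $p$.

Put $F_3=\Omega\dot F_2$. By (12),

$$\dot F_3=\Omega\sum\rho_i\big(J(-\eta)-J(\xi_i)-\kappa\Delta_i\big).$$

Substitute (10) and (11). The terms containing $K$ combine to

$$-5K+\frac{5K(\eta^2-h^2)}{\Pi_i}=\frac{5Kd_i}{\xi_i+h},$$

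and we obtain

$$\dot F_3=\Omega\sum\rho_i(\xi_i+\eta)\Big(3\big[d_i(5\xi_i^2-3A+2h^2)-2B\big]+\frac{5Kd_i}{\xi_i+h}\Big).\tag{14}$$

The quantity $3A-2h^2=-5+47e-89e^2$ increases on $e\le1/5$ and equals $21/25$ at $e=1/5$. By (7), the square bracket in (14) is positive. Hence $\dot F_3>0$.

It follows that $F_2$ strictly decreases and then strictly increases. So $g$ has at most three strictly monotone phases, in the order increasing, decreasing, increasing. Thus $g$ has at most three zeros, and $\{g<0\}$ consists of at most two intervals. ∎

### 3.3 Proof of Theorem 2(c)

If $m=1$, part (a) leaves only $(\gamma^{1/p},0,\dots,0)$. Otherwise join the three curves into one path:

1. Follow $z_{m-1}^+$ as $\mu$ decreases to $0$.
2. Follow $z_m^-$ as $\mu$ increases to $\bar\mu_m$.
3. Follow $z_m^+$ as $\mu$ decreases.

The function $\|\cdot\|_p^p$ strictly increases on the first and third parts.

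Consider a minimizer in the interior of the second part. By (2), $\phi_i''(u_i)=1/(p^2a_i)$ for $i<m$, and $\phi_m''(u_m)=-1/(p^2a_m)$. Put $a=\sum_{i<m}a_i$. The second-order condition in the feasible direction $(a_1,\dots,a_{m-1},-a)$ reads $a-a^2/a_m\ge0$. That is, $g\ge0$.

Delete $\{g<0\}$ from the path. By §3.2, at most three connected pieces remain, and at most two if $p\notin(1/2,3/5)$. On each piece $\|\cdot\|_p^p$ strictly increases, so it equals $\gamma$ at most once. ∎

## 4. The algorithm: proof of Theorem 1

Choose negative powers of two $\nu$ and $\theta$ with

$$n(3\nu)^p\le\varepsilon/4,\qquad n(4\sqrt\theta)^p\le p\nu/2,\qquad\log(1/\theta)=O(L).\tag{15}$$

In particular, $4\sqrt\theta\le\nu$ and $\theta\le1/(2n)$. Let $n_0$ be the number of indices with $y_i\ge\theta$.

Since $y_i\le1$,

$$\tfrac12|x-x'|^2\le|M_i(x)-M_i(x')|\le2|x-x'|^q.\tag{16}$$

The upper bound holds for all $x,x'\in[0,y_i]$. The lower bound holds when $x,x'$ lie on the same side of $qy_i/c$, by integrating $|M_i'(t)|\ge|t-qy_i/c|$.

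### 4.1 Evaluating a curve

For $i\le n_0$, the substitution $x=(qy_i/c)(1+t)$ turns $M_i(x)=\mu$ into

$$\varphi(t):=(1+t)^q(1-qt)=\mu/\bar\mu_i,\qquad -1\le t\le1/q.$$

We have $\varphi'(t)=-qct(1+t)^{-p}$. Hence $\operatorname{sgn}(t)\sqrt{1-\varphi(t)}$ is analytic with positive derivative on $(-1,\infty)$. The function $(1+t)(1-qt)^{1/q}$, which equals $\varphi^{1/q}$ on $[-1,0]$, is analytic with positive derivative on $(-\infty,0)$.

Computing $x_i^\pm(\mu)$ therefore amounts to inverting one of two fixed functions, on $[-2/3,1/q]$ or on $[-1,-1/3]$ respectively. A constant number of bisection steps followed by $O(\log L)$ Newton steps gives $O(L)$ correct bits. So for $k\le n_0$, a point $z_k^\pm(\mu)$ costs $O(n\log L)$ operations.

### 4.2 Enclosing all roots

**Lemma 6.** For $1\le k\le n_0$ and either sign, $O(nL\log L)$ operations on $O(L)$-bit numbers produce $O(1)$ rationals in $[0,\bar\mu_k]$ such that every solution of $G_k^\pm(\mu)=\gamma$ is within $8\theta$ of one of them.

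*Proof.* Put $x^\circ=(1-2p)y_k/(2c)$. Set aside rational intervals of length at most $5\theta$ covering the $\theta$-neighbourhoods of $0$, of $\bar\mu_k$ and, if $p<1/2$, of $M_k(x^\circ)$. At most two intervals remain. Let $I$ be one of them.

Call a function on $I$ *tame* if it has a known constant sign and its absolute value lies in $[\theta^C,\theta^{-C}]$, for a constant $C=C(p)$. Products, quotients and fixed powers of positive tame functions are tame. So are sums of at most $n$ tame functions of the same sign.

*Step 1: the basic quantities are tame.* Since $x_i^q(y_i-x_i)=\mu\ge\theta$, both $x_i$ and $y_i-x_i$ are tame. Since $\bar\mu_i-\mu\ge\theta$, the upper bound in (16) shows that $cx_i-qy_i$ is tame. Hence $a_i$, $W_i$, $W_i+1$ and $W_i-q$ are tame on either branch, by (4).

On the upper branch, $W_i+2q$ is a sum of positive tame terms. On the lower branch,

$$W_k+2q=\frac{2qc(x_k-x^\circ)}{cx_k-qy_k}.$$

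This is tame by (16) if $p<1/2$, and because $x^\circ\le0$ otherwise.

It follows that $\dot a_i$, $\rho_i$, $\Pi_i$, $\Omega$ and $\xi_i+\eta=W_i-W_k$ are tame wherever they were used in §3.2. For $p\le3/5$, (7) shows that $d_i$ is tame. For $p>3/5$, the quantity $d_i+5e-1$ is tame.

*Step 2: a chain of derivatives.* Let $F_0=G_k^\pm-\gamma$. There are functions $F_0,\dots,F_s$ on $I$, with $s\le3$, such that $F_s'$ is tame and

$$F_j'=w_jF_{j+1}\qquad(j<s),$$

with each $w_j$ positive and tame.

For $G_k^+$ and $G_1^-$, take $s=0$. Otherwise use the functions of §3.2. The derivative of the last function is given, up to the factor $qc\mu$, by (8), (9), (10) or (14). It is tame by Step 1. In (14), the lower bound comes from the terms $5Kd_i/(\xi_i+h)$.

Each $F_j$ is a sum of $O(n)$ terms. Each term is obtained from the data and from $x_i,x_k$ by boundedly many arithmetic operations and fixed powers, with tame divisors and bases. Each such operation amplifies absolute errors by at most $\theta^{-O(1)}$. So, for any fixed $C'$, we can evaluate $F_j$ within $\theta^{C'}$ using $O(n\log L)$ operations on $O(L)$-bit numbers.

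*Step 3: inexact bisection.* Suppose $H'\ge b>0$ on an interval in $[0,1]$. The case $H'\le-b$ is symmetric. Bisect according to the signs of values of $H$ computed within $b\theta$, until the bracket $[l,r]$ has length at most $\theta$.

Either $l$ is the left endpoint or $H(l)\le b\theta$. Either $r$ is the right endpoint or $H(r)\ge-b\theta$. Therefore, within the interval,

$$H\le-b\theta\ \text{ to the left of }l-2\theta,\qquad H\ge b\theta\ \text{ to the right of }r+2\theta .$$

Set aside $[l-2\theta,r+2\theta]$. This takes $O(L)$ evaluations.

Apply this procedure to $F_s$ on $I$. On each of the at most two remaining intervals, $F_{s-1}'=w_{s-1}F_s$ has a known sign and absolute value at least $\theta^{O(1)}$. So we can apply the procedure to $F_{s-1}$ there, and continue down to $F_0$.

After at most $1+2+4+8$ bisections, $F_0$ has no zero in $I$ outside the intervals set aside. Each of these has length at most $5\theta$. Output a rational point of $[0,\bar\mu_k]$ from every interval set aside, including the initial ones. ∎

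### 4.3 The candidate list

By (1), consecutive values $S_k$ with $k\le n_0$ differ by at least $(2q\theta/c)^p$. Run a binary search for $\gamma$ among them, with errors less than half this gap. It returns $j$ with $|j-\min(j^*,n_0)|\le1$, after $O(\log n)$ curve evaluations.

Apply Lemma 6 to both signs and to every $k$ with $1\le k\le n_0$ and $|k-j|\le2$. List the resulting pairs $(z,\mu)$, where $z=z_k^\pm(\mu)$, together with the pair $(y,0)$. There are $O(1)$ pairs, and each satisfies

$$0\le z\le y,\qquad 0\le\mu\le1,\qquad \alpha(z,\mu/p)=0.$$

We claim that every ordered minimizer $x^*$ satisfies $\|x^*-z\|_\infty\le4\sqrt\theta$ for some listed $z$. Let $k$ be the size of its support.

- If $k\le n_0$, Theorem 2(a) gives $|k-j^*|\le1$, and hence $|k-j|\le2$. The claim follows from Lemmas 4 and 6 and from (16).
- If $k>n_0$, the parameter of $x^*$ satisfies $\mu\le\bar\mu_k\le y_k<\theta$. For $i\le n_0$ we have $x_i^*=x_i^+(\mu)$, so $y_i-x_i^*\le\sqrt{2\theta}$ by (16). For $i>n_0$ we have $y_i-x_i^*<\theta$. Thus $z=y$ works.

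### 4.4 Rounding and selection

Evaluate $\beta(z)$ approximately. Keep every pair with $\beta(z)\le p\nu/2$ and discard every pair with $\beta(z)>p\nu$. Either decision is allowed in between. By (15) and the inequality $|s^p-t^p|\le|s-t|^p$, every $z$ within $4\sqrt\theta$ of a minimizer is kept.

For each kept $z$, compute a rational vector $\hat z$ with

$$(z_i-2\nu)_+\le\hat z_i\le(z_i-\nu)_+ .$$

This vector is feasible. Indeed, if $\hat z\ne0$, then $\nu<z_i\le1$ for some $i$. For that $i$ we have $\hat z_i^p\le z_i^p-p\nu$, and no other coordinate increases. By (15), we also have

$$\beta(\hat z)\le p\nu+n(2\nu)^p\le\varepsilon,\qquad\alpha(\hat z,\mu/p)\le n\big(2\nu+(2\nu)^p\big)\le\varepsilon .$$

For every ordered minimizer $x^*$, some $\hat z$ satisfies $\|\hat z-x^*\|_1\le3n\nu\le\varepsilon/4$. This proves the assertion about the list. It also gives $f(\hat z)\le f^*+\varepsilon/4$ for that $\hat z$.

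Evaluate $f$ on the list within $\varepsilon/4$, and return the best point as $\hat x$, with $\hat\lambda=\mu/p$. Then $f(\hat x)\le f^*+\varepsilon$.

In total we used $O(L)$ curve evaluations, or $O(nL\log L)$ operations. Arithmetic and elementary functions at precision $O(L)$ cost $L(\log L)^{O(1)}$ bit operations each [8]. ∎

## 5. Weighted balls: proof of Theorem 3

Knapsack problems with general S-shaped returns are known to be NP-hard [6]. We give a reduction for this particular family from Subset Sum, with positive integers $b_1,\dots,b_n$ and positive target $b$.

Put $y_0=c/(2q)>1$, $\lambda=y_0-\frac12$, and

$$\ell(t)=\tfrac12t^2-y_0t+\lambda t^p=t^p\big(\lambda-t^q(y_0-t/2)\big).$$

The function $t^q(y_0-t/2)$ has a unique, nondegenerate maximum $\lambda$ at $t=1$. Hence, for some rational $c_0=c_0(p)>0$,

$$\ell(t)\ge c_0\operatorname{dist}(t^p,\{0,1\})^2\qquad(0\le t\le y_0).$$

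Set

$$\Gamma=\min\Big\{\frac\lambda3,\ \frac{c_0}{9\sum b_i}\Big\},\qquad\delta=\frac{\Gamma}{3\lambda n}.$$

In polynomial time, find $s_i>0$ with $b_i-\delta\le s_i^2\le b_i$, where $s_i$ is a rational number raised to the denominator of $p$. The data

$$y_i=s_iy_0,\qquad w_i=s_i^{2-p},\qquad\gamma=b$$

are then rational.

Write $x_i=s_it_i$. By clipping, we may assume $0\le t_i\le y_0$. The constraint becomes $R:=b-\sum s_i^2t_i^p\ge0$, and

$$f(x)=V+\sum s_i^2\ell(t_i)+\lambda R,\qquad V=\tfrac12y_0^2\sum s_i^2-\lambda b .$$

If some subset sums to $b$, its indicator vector $t$ is feasible and gives $f\le V+\lambda n\delta=V+\Gamma/3$.

Suppose no subset sums to $b$. For feasible $t$, let $e_i=\operatorname{dist}(t_i^p,\{0,1\})$. Rounding each $t_i^p$ to the nearer of $0$ and $1$ shows that

$$1\le R+\sum s_i^2e_i+n\delta .$$

Since $n\delta\le1/9$, either $R\ge1/3$ or $\sum s_i^2e_i\ge1/3$. In the second case, Cauchy–Schwarz gives $\sum s_i^2e_i^2\ge1/(9\sum b_i)$. In both cases $f\ge V+\Gamma$.

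Accuracy $\varepsilon=\Gamma/3$ therefore decides the Subset Sum instance. ∎
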